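# Exact scale-dependent Lyapunov exponent of a Boolean chaotic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the scale-dependent Lyapunov exponent of the noisy staircase tent map that models a Boolean chaotic circuit. Its oscillations have previously been measured and simulated. We obtain the model's invariant density exactly and calculate the oscillation at every noise level, with controlled corrections for a finite number of gates. The oscillation has a period of exactly two gate delays, decays inversely with scale, and has no noise threshold. It is created by the selection of neighbors and vanishes when the initial separation is imposed instead. For an arbitrary gate response and folding point, we prove a large-noise amplitude law, which shows that the leading oscillation can always be canceled by moving the fold.

## I. Introduction

A Lyapunov exponent measured at a finite separation $\epsilon$ can distinguish the divergence caused by noise from that caused by chaos [1–3]. The distinction matters for circuits that serve as entropy sources, including autonomous networks of logic gates [4,5]. Here, we calculate the scale-dependent Lyapunov exponent (SDLE) of one such circuit's model and identify what its structure measures.

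Cohen [6] built a Boolean circuit that iterates a tent map of pulse widths and found that its SDLE oscillates with a period near $2\tau_1$, where $\tau_1$ is the delay of one gate. Simulations of a staircase map with jitter $\sigma$ reproduced the oscillation and showed it fading as $\sigma$ grew. The structure was attributed to the map's discontinuities, and its period to grammar restrictions caused by gaps in the map. No formula for it was given, and we know of none since.

Related effects are known. Discontinuous maps can amplify finite perturbations faster than infinitesimal ones [7], and a noisy staircase can imitate a chaotic map at large scales [2]. Gaps in an invariant measure produce oscillations in dimension estimates [8,9]. In quantization theory, Gaussian noise damps the mean error of a staircase by $e^{-2\pi^2\sigma^2/\tau_1^2}$ [10].

We go beyond these results in two ways. First, we solve the model of Ref. [6], together with a family of nonlinear versions, at all noise levels [Eq. (12)]. Second, we find the leading oscillation at large noise for any bounded gate response and any folding point [Eq. (19)]. Its damping factor is $e^{-\pi^2\sigma^2/\tau_1^2}$, the square root of the classical one. All results are analytical.

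## II. Model System

We measure time in units of $\tau_1$. The pulse widths of Ref. [6] obey

$$w_{i+1}=g(f(w_i))+\xi_i, \tag{1}$$

where

$$f(w)=\operatorname{dist}(w,2L\mathbb Z),\qquad g(y)=2\lfloor y\rfloor+h(y-\lfloor y\rfloor)=2y+\psi(y). \tag{2}$$

The folding point is $L$, and the periodicity of $f$ returns any width that noise pushes outside $[0,2L]$. The noise terms $\xi_i$ are independent, with centered Gaussian density $\varphi_\sigma$ of standard deviation $\sigma>0$. We write

$$Q=e^{-\pi^2\sigma^2}.$$

The single-gate response $h$ is bounded and measurable, so $\psi$ is bounded and has period 1. Let $V\ge1$ bound both $|\psi|$ and $\sup\psi-\inf\psi$. The simulations of Ref. [6] use $L=40$ and $h(u)=u$, for which $V=1$.

### A. Lyapunov Exponent Calculations

Since $g\circ f$ is bounded, Eq. (1) satisfies Doeblin's condition. It therefore has a unique invariant density $\rho$ and forgets its initial condition exponentially fast [11].

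A neighbor search in a long record selects two independent stationary trajectories, conditioned on $w_0'-w_0=\epsilon$. In the limit of a narrow search window, $w_0$ has density proportional to $\rho(w_0)\rho(w_0+\epsilon)$. We denote this ensemble's average by $\langle\cdot\rangle$ and define

$$\lambda_n(\epsilon)=\frac1n\ln\frac{\langle d_n\rangle}{\epsilon},\qquad d_n=|w_n'-w_n|. \tag{3}$$

A least-squares fit of $\ln\langle d_i\rangle$ over $i=0,1,2$ has slope $\lambda_2$. We treat every $n$, which covers any fitting range.

### B. Pair Separations

Let $y_i=f(w_i)$ and $S_i=f'(w_0)\cdots f'(w_{i-1})$, with $S_0=1$. Set $\eta_i=S_{i+1}\xi_i$ and $\eta_i'=S_{i+1}\xi_i'$. Each sign is fixed before the noise it multiplies is drawn. Thus the $\eta_i$ and $\eta_i'$ are again independent Gaussians, independent of the initial pair.

We call a pair *unbroken* if no turning point of $f$ lies between $w_i$ and $w_i'$ for any $i<n$. For such a pair, induction on Eq. (1) shows that $S_n(w_n'-w_n)$ equals

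$$D_n=2^n\Big\{\epsilon+\sum_{i=0}^{n-1}2^{-i-1}\big(S_{i+1}[\psi(y_i')-\psi(y_i)]+\eta_i'-\eta_i\big)\Big\}. \tag{4}$$

The $\psi$ terms inside the braces total at most $V$ in magnitude. The noise terms form a Gaussian of variance at most $2\sigma^2/3$. For a standard Gaussian $N$ and $a\ge0$, the negative part of $a+sN$ has mean at most $s e^{-a^2/2s^2}/\sqrt{2\pi}$. Hence $\mu_n=2^{-n}\mathbb E(|D_n|-D_n)$ satisfies

$$0\le\mu_n(\epsilon)\le\sigma\, e^{-3(\epsilon-V)^2/4\sigma^2}\qquad(\epsilon\ge V) \tag{5}$$

for any distribution of initial pairs. This term carries the microscopic rise of the SDLE.

## III. Exact Solution

In this section $L$ is an integer and

$$h(u)+h(1-u)=1. \tag{6}$$

Both conditions hold for the model simulated in Ref. [6]. Equation (6) says that $\psi+\frac12$ is odd. It follows that $g(-x)\equiv-g(x)$ and $g(x+1)\equiv g(x)$ modulo 1, apart from a null set.

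### A. Invariant Density

Let $\nu$ be the invariant density of the phase chain $u\mapsto h(u)+\xi \pmod 1$, and let $U\in[0,1)$ have density $\nu$. This chain commutes with reflection, so $\nu(1-u)=\nu(u)$. The invariant density of the full model is

$$\rho(w)=\frac1L\sum_{k=0}^{L-1}\mathbb E\,\varphi_\sigma\big(w-2k-h(U)\big). \tag{7}$$

To verify this, define the function of period 2

$$r(x)=2\sum_{k\in\mathbb Z}\mathbb E\,\varphi_\sigma\big(x-2k-h(U)\big)=\sum_{l\in\mathbb Z}(-\mathrm i)^l a_l\,Q^{l^2/2}e^{\mathrm i\pi lx}, \tag{8}$$

where $a_l=\mathbb E\cos[\pi l(h(U)-\frac12)]$. By Eq. (6), $r(1-x)=r(x)$.

Suppose $y_i$ has density $\nu(y)/L$ on $[0,L]$, with $\nu$ extended periodically. Then $w_{i+1}$ has density (7), which becomes $r/2L$ when reduced modulo $2L$. After folding, $y_{i+1}$ has density

$$\frac{r(y)+r(-y)}{2L}=\frac{r(y)+r(y+1)}{2L}=\frac{\nu(y)}{L},$$

where the last equality is the invariance of $\nu$. This proves Eq. (7).

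### B. Scale Dependence

Consider the unfolded staircase

$$X_{i+1}=g(X_i)+\eta_i,\qquad X_{i+1}'=g(X_i')+\eta_i',$$

started at $(X_0,X_0')=(w_0,w_0+\epsilon)$. For an unbroken pair, the symmetries of $g$ give $X_i\equiv S_iw_i$ and $X_i'\equiv S_iw_i'$ modulo 1. Therefore

$$S_{i+1}[\psi(y_i')-\psi(y_i)]=\psi(X_i')-\psi(X_i),$$

and $D_n=X_n'-X_n$. In this section we use the last equality to define $D_n$ for all pairs. The bound (5) is unaffected.

It follows that

$$2^{-n}\,\mathbb E[D_n\mid X_0=x]=\epsilon+H_n(x+\epsilon)-H_n(x),$$

where $H_n$ is the odd function of period 1

$$H_n(x)=\sum_{i=0}^{n-1}2^{-i-1}\,\mathbb E\big[\psi(X_i)+\tfrac12\mid X_0=x\big]=\sum_{k\ge1}\beta_{nk}\sin2\pi kx. \tag{9}$$

We average over $x$ with the periodic weight $r(x)r(x+\epsilon)$. In terms of the midpoint $z=x+\epsilon/2$, Eq. (8) gives

$$\begin{aligned}R_k(\epsilon)&=\frac12\int_0^2 r(z-\tfrac\epsilon2)\,r(z+\tfrac\epsilon2)\cos(2\pi kz)\,dz\\&=(-1)^k\sum_{l\in\mathbb Z}a_{k-l}a_{k+l}\,Q^{k^2+l^2}\cos\pi l\epsilon.\end{aligned} \tag{10}$$

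The weighted mean of $H_n(x+\epsilon)-H_n(x)$ is thus

$$\Phi_n(\epsilon)=\frac{2}{R_0(\epsilon)}\sum_{k\ge1}\beta_{nk}R_k(\epsilon)\sin\pi k\epsilon. \tag{11}$$

This function is odd, has period 2, and vanishes at every integer.

Our first main result is that, for all $\sigma>0$ and $0<\epsilon\le2^{1-n}L$,

$$\boxed{\;\lambda_n(\epsilon)=\ln2+\frac1n\ln\!\left[1+\frac{\mu_n(\epsilon)+\Phi_n(\epsilon)}{\epsilon}-\frac{(2^n-1)\epsilon}{4L-2\epsilon}+O\!\left(\frac{1+\epsilon}{\epsilon L}\right)\right].\;} \tag{12}$$

Here $\mu_n$ is evaluated with the periodic weight, and the implied constant depends only on $n$, $\sigma$, and $h$. The terms describe, in order, the microscopic noise, the mesoscopic oscillation, and the macroscopic folding.

It remains to derive the folding term and the error. The function $r$ is bounded above and below by positive constants. Also, $2L\rho\le r$, and $2L\rho$ differs from $r\mathbf 1_{[0,2L]}$ by $O(1)$ in $L^1$. The density of $w_0$ is therefore $O(1/L)$ everywhere, and it lies within $O(1/L)$ in total variation of

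$$\frac{r(x)r(x+\epsilon)}{(2L-\epsilon)R_0(\epsilon)},\qquad 0\le x\le2L-\epsilon. \tag{13}$$

Let $T=2f$ be the ideal tent map, and define

$$\delta(x)=|T^n(x+\epsilon)-T^n(x)|,\qquad B=V+\sum_{i<n}(|\xi_i|+|\xi_i'|).$$

Each trajectory stays within $2^iB$ of its ideal counterpart at step $i$. Hence both

$$d_n-\delta(w_0)\qquad\text{and}\qquad|D_n|-2^n\epsilon$$

are bounded in magnitude by $2^{n+1}B$.

These two quantities are equal whenever $[w_0,w_0+\epsilon]$ is farther than $B$ from the turning points $2^{1-n}L\mathbb Z$ of $T^n$. In that case the pair is unbroken and $\delta(w_0)=2^n\epsilon$. Because $B$ is independent of $w_0$, the remaining pairs have conditional probability $O((\epsilon+B)/L)$. Thus

$$\langle d_n\rangle=\langle\delta(w_0)\rangle+\langle|D_n|-2^n\epsilon\rangle+O((1+\epsilon)/L).$$

The conditional mean of $|D_n|-2^n\epsilon$ is a bounded periodic function of $w_0$. By Eq. (13), its average is $2^n(\Phi_n+\mu_n)+O(1/L)$.

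The function $\delta$ has size and total variation $O(\epsilon)$ on $[0,2L-\epsilon]$. Integration by parts therefore replaces the weight (13) by a uniform one, with error $O(\epsilon/L)$. Each of the $2^n-1$ interior turning points affects an interval of length $\epsilon$, on which the mean of $\delta$ is halved. Consequently,

$$\langle\delta(w_0)\rangle=2^n\epsilon\left[1-\frac{(2^n-1)\epsilon}{4L-2\epsilon}\right]+O(\epsilon/L),$$

which completes the derivation of Eq. (12).

### C. Linear Gate Response

For $h(u)=u$, the phase performs a Gaussian random walk and $\nu=1$. Using $\psi(x)+\frac12=\sum_{k\ge1}\sin(2\pi kx)/\pi k$, we find

$$a_l=\frac{\sin(\pi l/2)}{\pi l/2},\qquad\beta_{nk}=\frac1{\pi k}\,\frac{1-(Q^{2k^2}/2)^n}{2-Q^{2k^2}}.$$

Equation (11) becomes the explicit expression

$$\Phi_n(\epsilon)=\frac{\displaystyle 8\sum_{k\ge1}\ \sum_{l\in\mathbb Z,\ k+l\text{ odd}}\beta_{nk}\frac{Q^{k^2+l^2}}{l^2-k^2}\sin(\pi k\epsilon)\cos(\pi l\epsilon)}{\displaystyle\pi^2+4\sum_{l\in\mathbb Z,\ l\text{ odd}}\frac{Q^{l^2}}{l^2}\cos(\pi l\epsilon)}. \tag{14}$$

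Since $k\beta_{nk}\le\beta_{n1}$ and $|\sin\pi k\epsilon|\le k|\sin\pi\epsilon|$, the lowest terms give

$$\Phi_2(\epsilon)=-\frac{2(2+Q^2)}{\pi}\,\frac{Q\sin\pi\epsilon}{\pi^2+8Q\cos\pi\epsilon}\,[1+O(Q^4)] \tag{15}$$

as $Q\to0$, uniformly in $\epsilon$. The first omitted terms have relative size at most $4Q^4/3$.

The pattern of signs in Eq. (15) is exact. For every $\sigma>0$ and every $n$,

$$\Phi_n<0\ \text{ on }(0,1),\qquad\Phi_n>0\ \text{ on }(1,2). \tag{16}$$

To prove this, write $r=1+q$, where $q$ is a Gaussian-smoothed square wave with $q(x+1)=-q(x)$ and $q(1-x)=q(x)$. Terms linear in $q$ average to zero against $H_n$. Shifting the integration variable and using these symmetries gives

$$R_0\Phi_n=2\int_0^{1/2}q(x)H_n(x)\,[q(x-\epsilon)-q(x+\epsilon)]\,dx.$$

Gaussian smoothing solves the heat equation. The maximum principle then shows that $q$ and $H_n$ are positive on $(0,\frac12)$, and that $q'>0$ on $(-\frac12,\frac12)$. Hence $q$ strictly decreases with distance from $\frac12$, measured modulo 2.

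For $0<\epsilon<1$ and $v=\frac12-x\in(0,\frac12)$, we have $|\epsilon-v|<\min(\epsilon+v,\,2-\epsilon-v)$. The bracket in the integral is therefore negative. Oddness and periodicity give the second half of Eq. (16).

Thus the smallest period is exactly two gate delays, and no finite noise level removes the oscillation. In the opposite limit $\sigma\to0$, the weight concentrates on the intervals $[2k,2k+1]$, and

$$\Phi_n(\epsilon)\to-(1-2^{-n})(\epsilon-2j)\qquad\text{for }|\epsilon-2j|<1.$$

The waveform sharpens to a sawtooth of the same period.

For $n=1$, the microscopic term is also explicit. Here $D_1=\epsilon+K+\eta_0'-\eta_0$, where $K=\lfloor X_0+\epsilon\rfloor-\lfloor X_0\rfloor$ takes the values $\lfloor\epsilon\rfloor$ and $\lfloor\epsilon\rfloor+1$. Its mean fixes the probability of the larger value to be $\alpha=\epsilon-\lfloor\epsilon\rfloor+2\Phi_1$. Therefore

$$2(\epsilon+\Phi_1+\mu_1)=(1-\alpha)G(\epsilon+\lfloor\epsilon\rfloor)+\alpha\,G(\epsilon+\lfloor\epsilon\rfloor+1), \tag{17}$$

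where $G(a)=a\operatorname{erf}(a/2\sigma)+2\sigma\pi^{-1/2}e^{-a^2/4\sigma^2}$.

## IV. General Circuit Designs

We now allow any bounded $h$ and any real $L$. Let

$$\hat\psi_k=\int_0^1\psi(u)e^{-2\pi\mathrm iku}\,du,\qquad\gamma=\int_0^1e^{\mathrm i\pi h(u)}\,du,$$

and define the amplitude

$$A=2\operatorname{Im}\!\big(\hat\psi_1e^{2\pi\mathrm iL}\big)\operatorname{Re}\!\big(\gamma^2e^{-2\pi\mathrm iL}\big). \tag{18}$$

Our second main result is that there are constants $\sigma_0$ and $C$, depending only on $V$, such that

$$\boxed{\;\limsup_{L\to\infty}\Big|\,2^{-n}\langle d_n\rangle-\epsilon+AQ\sin\pi\epsilon\,\Big|\le CQ\,\frac{\ln\sigma}{\sigma}\;} \tag{19}$$

for all $\sigma\ge\sigma_0$, $n\ge1$, and $\epsilon\ge V+4\sigma^2$. To leading order, then,

$$\lambda_n(\epsilon)\simeq\ln2-\frac{AQ\sin\pi\epsilon}{n\epsilon}.$$

In the derivation, $C$ may change from line to line but depends only on $V$. The symbol $o(1)$ refers to $L\to\infty$ with $\sigma$, $n$, and $\epsilon$ fixed.

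### A. Neighbor Selection

Write the selected points as $w_0=g(y)+\xi$ and $w_0'=g(y')+\xi'$, and call $y,y'$ their parents. The midpoint of the pair is $Z+\zeta$, where

$$Z=\tfrac12[g(y)+g(y')],\qquad\zeta=\tfrac12(\xi+\xi').$$

The search constrains only the parents and the difference $\xi'-\xi$. The sum and difference of two independent, identically distributed Gaussians are independent. Thus $\zeta$ remains Gaussian, with variance $\sigma^2/2$, and is independent of the parents.

For any bounded function $\theta$ of period 1, it follows that

$$\langle\theta(w_0')-\theta(w_0)\rangle=2\mathrm i\sum_{k\in\mathbb Z}\hat\theta_k\,Q^{k^2}\sin(\pi k\epsilon)\,\big\langle e^{2\pi\mathrm ikZ}\big\rangle. \tag{20}$$

The identity also holds with both averages restricted to any event determined by the parents. It uses only the last noise step, so the bound $4\sum_{k\ge1}|\hat\theta_k|Q^{k^2}$ on its magnitude holds for any map. Without selection, the full variance $\sigma^2$ would act and give the classical factors $Q^{2k^2}$.

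To evaluate Eq. (20), we need the distribution of the parents.

### B. Regularity of the Density

Let $p$ be the invariant density of $y$ on $[0,L]$, extended to an even function of period $2L$. Define $\chi(x)=f'(x)\psi(f(x))$. The folded chain is the image under $f$ of the noisy doubling map $x\mapsto2x+\chi(x)+\xi$ modulo $2L$. Hence

$$p(x)=\sum_{k=0}^{1}\int_{\mathbb R}p(x_1)\,\varphi_\sigma\big(x+2Lk-2x_1-\chi(x_1)\big)\,dx_1. \tag{21}$$

Dividing by $p(x)$ defines a random backward step from $x$ to $x_1$. Let $e_1$ be the argument of $\varphi_\sigma$ in that step. Iteration gives a Markov path $x,x_1,x_2,\dots$ with noise terms $e_1,e_2,\dots$, whose expectation we denote by $\mathbb E_x$. We adapt the standard distortion argument for expanding maps to these paths. Set

$$b=\sup_x\mathbb E_x|e_1|,\qquad\omega(u)=\sup_x\Big|\ln\frac{p(x+u)}{p(x)}\Big|.$$

Both are finite because $p$ is positive, smooth, and periodic. The Markov property gives $\mathbb E_x|e_i|\le b$ for all $i$.

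We compute $p(x+u)$ in two ways. Keeping $x_1$ fixed gives

$$\frac{p(x+u)}{p(x)}=\mathbb E_x\exp\!\Big(-\frac{ue_1}{\sigma^2}-\frac{u^2}{2\sigma^2}\Big). \tag{22}$$

Alternatively, we shift $x_i$ by $2^{-i}u$ for $1\le i\le j$. This changes $e_i$ to $e_i-\Delta_i$, where $\Delta_i=\chi(x_i+2^{-i}u)-\chi(x_i)$. Jensen's inequality then gives

$$\ln\frac{p(x+u)}{p(x)}\ge-\omega(2^{-j}u)-\frac1{\sigma^2}\sum_{i=1}^{j}\mathbb E_x\big(|e_i\Delta_i|+\tfrac12\Delta_i^2\big). \tag{23}$$

Exchanging $x$ and $x+u$ supplies the corresponding upper bound.

Differentiating Eq. (22) shows that $|p'/p|\le b/\sigma^2$. Choose the smallest $j\ge0$ with $|2^{-j}u|\le1$ in Eq. (23), and use $|\Delta_i|\le2V$. This yields

$$\omega(u)\le C(b+1)\ln(2+|u|)/\sigma^2.$$

Equation (22) at $u=\pm\sigma$ gives $\mathbb E_xe^{|e_1|/\sigma}\le2e^{1/2+\omega(\sigma)}$. By Jensen's inequality,

$$b/\sigma\le1.2+C(b+1)\ln(2+\sigma)/\sigma^2.$$

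For sufficiently large $\sigma$, this forces $b\le2\sigma$. We conclude, uniformly in $L$, that

$$\omega(u)\le\frac{C\ln(2+|u|)}{\sigma},\qquad\mathbb E_xe_i^2\le C\sigma^2. \tag{24}$$

This estimate makes the turning points negligible. It implies $L^{-1-C/\sigma}\le p\le L^{-1+C/\sigma}$. Up to factors independent of $L$, the same upper bound holds for $\rho$ everywhere and the same lower bound holds on $[0,2L]$. Conditioning on $\epsilon$ therefore reweights the stationary law of either trajectory by at most a constant times $L^{3C/\sigma}$.

Take $\sigma_0$ large enough that $4C/\sigma<1/2$. Then, with probability $1-o(1)$, both trajectories stay farther than $L^{1/2}$ from $L\mathbb Z$ during steps $-1,\dots,n$, and all noise terms in those steps are smaller than $L^{1/4}$. Such pairs are unbroken. Since $d_n$ and $D_n$ have second moments bounded independently of $L$,

$$\langle d_n\rangle=\langle|D_n|\rangle+o(1). \tag{25}$$

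We also need a sharper comparison over long distances. Suppose that $u\in2^j\mathbb Z$ with $j\ge0$, that $|u|\le L$, and that $x,x+u\in[2^j,2L-2^j]$. For $i\le j$, the shift $2^{-i}u$ is an integer. Hence $\Delta_i=0$ unless the segment from $x_i$ to $x_i+2^{-i}u$ meets $L\mathbb Z$.

If the terms $\chi$ and $e_l$ are omitted from the backward steps, this segment stays at least $2^{j-i}$ from $L\mathbb Z$. Those terms displace it by an amount whose mean magnitude is at most $V+b$. Markov's inequality gives

$$\Pr(\Delta_i\ne0)\le\min(1,\,C\sigma2^{i-j}).$$

The square roots of these probabilities sum to at most $C\ln\sigma$. Applying the Cauchy–Schwarz inequality in Eq. (23), together with Eq. (24), we obtain

$$\Big|\ln\frac{p(x+u)}{p(x)}\Big|\le\frac C\sigma\ln\frac{\sigma L}{2^j}. \tag{26}$$

### C. Oscillation Amplitude

Let $F(y)=p(y)p(y+\epsilon/2)$. We first show that each half of $[0,L]$ carries a fraction

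$$\tfrac12+O(\ln\sigma/\sigma)+o(1) \tag{27}$$

of the integral of $F$.

Choose $J$ with $L/2\sigma<2^J\le L/\sigma$. For $0\le j<J$, compare $[2^j,2^{j+1}]$ with its translates by multiples of $2^j$. By Eq. (26), it carries at most the fraction $C(2^j/L)(\sigma L/2^j)^{C/\sigma}$. These fractions sum to $O(1/\sigma)$, and $[0,1]$ contributes $o(1)$.

The remaining blocks of length $2^J$ number about $\sigma$. By Eq. (26), their weights agree to within a factor $1+O(\ln\sigma/\sigma)$. The same comparison bounds the weight of a partial block. This proves Eq. (27).

Next, set $t=2(y'-y)-\epsilon$. The parents have joint density proportional to

$$W=p(y)\,p(y')\,\varphi_{\sqrt2\sigma}\big(t+\psi(y')-\psi(y)\big).$$

We compare this with $W_0=F(\lfloor y\rfloor)\,\varphi_{\sqrt2\sigma}(t)$. Equation (24) gives

$$\Big|\ln\frac{W}{W_0}\Big|\le\frac{C\ln(2+|t|)}{\sigma}+\frac{C(1+|t|)}{\sigma^2}.$$

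Averaging over the Gaussian variable $t$ shows that the normalized laws differ by $O(\ln\sigma/\sigma)+o(1)$ in total variation. The $o(1)$ accounts for the ends of $[0,L]$, whose weight is negligible by the bounds on $p$.

Under $W_0$, the fractional part of $y$ is uniform in each unit cell, and $y'-y$ is an independent Gaussian of variance $\sigma^2/2$. The function $e^{\mathrm i\pi g}$ has period 1 and mean $\gamma$. Its average over $y'$ is therefore $\gamma+O(Q)$. Combining this with Eq. (27) gives

$$\big\langle e^{2\pi\mathrm iZ}\,\mathbf 1_{\pm}\big\rangle=\tfrac12\gamma^2+O(\ln\sigma/\sigma)+o(1), \tag{28}$$

where $\mathbf 1_+$ and $\mathbf 1_-$ indicate $y<L/2$ and $y\ge L/2$.

With probability $1-o(1)$, these two events place the pair on the rising and falling branches, respectively. The $i=0$ term of Eq. (4) then contains $\theta(w_0')-\theta(w_0)$, with $\theta(w)=\psi(w)$ or $\theta(w)=-\psi(2L-w)$. The first Fourier coefficients of these functions are $\hat\psi_1$ and $-\hat\psi_1^{\,*}e^{-4\pi\mathrm iL}$.

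By Eqs. (20) and (28), this term contributes

$$-Q\sin(\pi\epsilon)\operatorname{Im}\!\big[\hat\psi_1\gamma^2+\hat\psi_1(\gamma^*)^2e^{4\pi\mathrm iL}\big]=-AQ\sin\pi\epsilon$$

to $2^{-n}\langle D_n\rangle$, with error $O(Q\ln\sigma/\sigma)+o(1)$.

For $i\ge1$, condition on everything preceding $\xi_{i-1}$ and $\xi_{i-1}'$. With probability $1-o(1)$, this determines $S_{i+1}$ and the branch of each trajectory. These two noise terms are unaffected by the search, so the conditional means of $\psi(y_i)$ and $\psi(y_i')$ are both $\hat\psi_0+O(Q^2)$. All later terms of Eq. (4) together contribute $O(Q^2)+o(1)$.

Finally, Eq. (5) gives $\mu_n\le\sigma e^{-12\sigma^2}\le Q/\sigma$ for $\epsilon\ge V+4\sigma^2$. Together with Eq. (25), this proves Eq. (19).

## V. Discussion and Concluding Remarks

The solution shows that the $2\tau_1$ oscillation depends on how pairs are sampled. Suppose that we draw $w_0$ from $\rho$ and impose $w_0'=w_0+\epsilon$. The weight $r(x)r(x+\epsilon)$ becomes $r(x)$, and $\Phi_n$ is replaced by

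$$\int_0^1\nu(x)\,[H_n(x+\epsilon)-H_n(x)]\,dx.$$

This expression has period 1, and for $h(u)=u$ it is identically zero. Neighbor searches and imposed perturbations, which Ref. [6] treats as equivalent, therefore give different exponents. The doubled period arises because the gain modulates the invariant density with period $2\tau_1$, and the search samples that modulation at both points of a pair.

Discontinuities are one way to create this modulation, but they are neither necessary nor sufficient. For $h(u)=2u-\frac12+\kappa\sin2\pi u$ with $0<\kappa<1/\pi$, the gain function is analytic and increasing and has no gaps. Yet for integer $L$ it has $A=\kappa J_1(\pi\kappa)^2>0$, where $J_1$ is a Bessel function. Conversely, $h(u)=4u-\frac32$ gives a jump at every gate, while $r=1$ and $\Phi_n=0$ at every noise level.

The solution also quantifies the reported noise dependence. The simulated values $\sigma=45$, $90$, and $180$ ps, with $\tau_1=300$ ps, correspond to $Q\simeq0.80$, $0.41$, and $0.029$. At 90 ps, Eq. (15) reads

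$$\Phi_2\simeq-\frac{0.058\sin\pi\epsilon}{1+0.33\cos\pi\epsilon},$$

and the first omitted terms are at most about 4%. Doubling the noise reduces the leading coefficient more than 15-fold. This is consistent with the apparent loss of structure at 180 ps, although Eq. (16) shows that the oscillation persists.

Equation (18) also provides a design rule. For $h(u)=u$, it gives

$$A=\frac4{\pi^3}\cos^2(2\pi L),$$

so moving the fold by a quarter of a gate delay cancels the leading large-noise oscillation. For any other response, choosing $L$ with $\operatorname{Re}(\gamma^2e^{-2\pi\mathrm iL})=0$ does the same. At the other extreme, the pure quantizer $h=\frac12$ with integer $L$ attains the bound below Eq. (20) to leading order. Neither the exponent nor the leading constant in that bound can be improved.

Our analysis assumes identical gates, Gaussian jitter, a mean gain of exactly 2, and an infinite record. It does not cover heterogeneous delays or the fitted experimental slope of 1.95. We have not evaluated the remainder constant in Eq. (12), so we give no numerical error bar at $L=40$. Likewise, Eq. (19) is a large-noise law with an unevaluated threshold $\sigma_0$.

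In summary, we obtain the invariant density and SDLE of a Boolean chaotic map analytically, prove the period and noise dependence of its oscillation, and trace that oscillation to neighbor selection. For general gate responses, we derive its leading amplitude and show how the folding point controls it.
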